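\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\bk}{\backslash}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Regular Graphs of High Girth and Connectivity with Equal Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $d \geq 3$, we construct nonisomorphic $d$-regular graphs of arbitrarily high girth with equal Tutte symmetric function, and hence with equal chromatic symmetric function. The graphs are $d$-connected, their cyclic edge-connectivity may be made arbitrarily high, and for $d \geq 4$ they are bipartite.

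Their order is optimal up to a constant factor: it is at most a constant, independent of the girth, times the least order of any $d$-regular graph meeting the same girth requirement. At the cost of a further factor of $m$ in the order, we obtain $2^m$ pairwise nonisomorphic graphs of this kind sharing one Tutte symmetric function.
\end{abstract}

\section{Introduction}

Stanley's chromatic symmetric function $X_G$ \cite{stanley} enumerates the proper colorings of a graph $G$ by the sizes of their color classes. His Tutte symmetric function $XB_G$ \cite{stanley2} enumerates all colorings, and also records the number of monochromatic edges. It determines both $X_G$ and the Tutte polynomial, and is equivalent to the $U$-polynomial of Noble and Welsh \cite{noble} and to Brylawski's polychromate \cite{brylawski,sarm}. Much of the interest in these functions comes from Stanley's question of whether $X_G$ distinguishes nonisomorphic trees.

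Outside of trees, both functions are known to fail. Orellana and Scott \cite{ore} used a relation on triangles to produce infinitely many pairs with equal $X_G$. The smallest pairs with equal $XB_G$ have eight vertices \cite{ising}, and Kirillov, Nenashev, Shapiro, and Vaintrob \cite{loopy} recently found chordal and split pairs. Brylawski \cite{brylawski} obtained pairs of arbitrarily high connectivity with the help of complementation; see also the related construction of Bollob\'as, Pebody, and Riordan \cite{bpr}.

The work closest to ours is that of Aliste-Prieto, Crew, Spirkl, and Zamora \cite[Section 6.3]{acsz}, who used the vertex-weighted deletion-contraction relation to find pairs of arbitrarily high girth with equal $XB$. Their girth comes from subdividing every edge of a fixed graph, so their examples are neither regular nor $3$-connected. Their argument also uses an isomorphism $G_1 \bk e_1 \cong G_2 \bk e_2$, and for regular graphs such an isomorphism already forces $G_1 \cong G_2$.

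In this paper we show that high girth, high connectivity, and regularity can be achieved together, on as few vertices as possible up to a constant factor. Let $n(d,g)$ be the least order of a $d$-regular graph of girth at least $g$. Our main result, Theorem \ref{thm:main}, says that for all $d \geq 3$ and $k \geq 1$ there is a constant $C$ with the following property. \emph{For all $g$ and $m$, there are $2^m$ pairwise nonisomorphic graphs with equal $XB$ that are $d$-regular, $d$-connected, and cyclically $k$-edge-connected, have girth at least $g$, and have at most $Cm \cdot n(d,g)$ vertices.} For $d \geq 4$ the graphs are bipartite, so they also answer the question in \cite[Section 8]{acsz} of whether bipartite graphs can have equal chromatic symmetric function.

After reviewing background in Section 2, we give in Section 3 a way of exchanging the ends of two edges that preserves $XB$. The idea of reattaching a symmetric subgraph in a new way goes back to Tutte's rotors \cite{tutte}, and also underlies \cite{acsz,bpr,brylawski}. Our symmetry group is modeled on the parity gadget of Cai, F\"urer, and Immerman \cite{cfi}.

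In Section 4 we assemble regular graphs from covers of bounded degree of a smallest graph of the required girth. We obtain connectivity by choosing the covers at random, as Amit and Linial \cite{amit} did for covers of large degree. In Section 5 we arrange these pieces to have exactly the symmetry that Section 3 requires, in the spirit of Frucht's theorem \cite{frucht}, and prove the main result. Section 6 describes what remains open.

\section{Background}

\subsection{Graphs and the Tutte Symmetric Function}

Graphs are finite, and are simple unless we call them multigraphs. We write $G \bk S$ for $G$ with the edge set $S$ deleted, $G|_Z$ for the subgraph induced by a vertex set $Z$, and $\partial Z$ for the set of edges with exactly one end in $Z$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

A \emph{coloring} of $G$ is any map $\kappa: V(G) \rightarrow \mathbb{N}$. We put
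$$
x^{\kappa} = \prod_{v \in V(G)} x_{\kappa(v)}, \qquad x_{\kappa}(G) = x^{\kappa} \prod_{uv \in E(G)} \big(1+t[\kappa(u) = \kappa(v)]\big).
$$
The \emph{Tutte symmetric function} is $XB_G = \sum_{\kappa} x_{\kappa}(G)$, summed over all colorings. Setting $t = -1$ gives $X_G$.

\subsection{Regular Graphs and their Covers}

For $d,g \geq 3$, a theorem of Erd\H{o}s and Sachs \cite{es} (see also \cite{cages}) states that $n(d,g) \leq 4\sum_{i=1}^{g-2}(d-1)^i$. In particular,
\begin{equation}\label{eq:es}
n(d,g) \leq 8(d-1)^{g-2} \leq d^g.
\end{equation}

If $T$ is a tree contained in a $d$-regular graph with $d \geq 3$, then the number of edge-ends at vertices of $T$ that do not belong to edges of $T$ is
\begin{equation}\label{eq:tree}
(d-2)|V(T)|+2 > |V(T)|.
\end{equation}
Thus a vertex set $Z$ that induces a forest satisfies $|Z| \leq |\partial Z|$.

A graph is \emph{cyclically $k$-edge-connected} if deleting fewer than $k$ edges always leaves at most one component containing a cycle.

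\begin{lemma}\label{lem:vertex}
Let $d \geq 3$ and $k > d(d-1)$. A cyclically $k$-edge-connected $d$-regular graph of girth at least $5$ is $d$-connected.
\end{lemma}

\begin{proof}
Suppose that deleting a set $S$ of at most $d-1$ vertices disconnects the graph. Fewer than $k$ edges meet $S$, so one of the remaining components is a tree. Each vertex of this tree has a neighbor outside $S$, so the tree has two leaves. Each leaf has $d-1 \geq 2$ neighbors in $S$, and so is adjacent to all of $S$. This gives a cycle of length $4$, a contradiction.
\end{proof}

Let $H$ be a graph and $p$ a prime. Give each ordered pair $(u,v)$ of adjacent vertices a \emph{voltage} $\nu(u,v) \in \Z/p$, with $\nu(v,u) = -\nu(u,v)$. The associated \emph{$p$-fold cover} has vertex set $V(H) \times \Z/p$, and $(u,i)$ is adjacent to $(v,i+\nu(u,v))$ for each $uv \in E(H)$. Its projection to $H$ preserves degrees and takes non-backtracking walks to non-backtracking walks, so its girth is at least that of $H$. Every path of $H$ has $p$ disjoint lifts. Since $p$ is prime, a connected subgraph of $H$ that contains a cycle of nonzero total voltage has a connected preimage.

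\section{A Switch that Preserves the Tutte Symmetric Function}

Fix $r \in \{2,3\}$ and $d \geq r+1$. The case $r = 2$ will give cubic graphs, and the case $r = 3$ will give bipartite graphs.

We define a forest $F$, called the \emph{core}. If $r = 2$, it consists of two disjoint edges $y_1u_1$ and $y_2u_2$. If $r = 3$, it consists of three disjoint paths $y_iw_iu_i$, for $1 \leq i \leq 3$. Each vertex $v$ of $F$ \emph{owns} a set $L(v)$ of $d - \deg_F(v)$ symbols called \emph{terminals}. These sets are disjoint, and for $1 \leq i,j \leq r$ we write
$$
L(y_i) = \{a_{i1},\dots,a_{ir}\} \cup \{a_i^1,\dots,a_i^{d-r-1}\}, \qquad
L(u_j) = \{b_{1j},\dots,b_{rj}\} \cup \{b_j^1,\dots,b_j^{d-r-1}\}.
$$
Let $L$ be the set of all terminals. We picture the pairs $\{a_{ij},b_{ij}\}$ as the entries of an $r \times r$ array. Let $\hG$ be the group generated by the following permutations of $L$, each of which fixes all terminals not mentioned:
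\begin{itemize}
\item the \emph{flips} $\tau_{ij}$, which exchange $a_{ij}$ and $b_{ij}$;
\item for $\sigma \in S_r$, the \emph{row permutation} $a_{ij} \mapsto a_{\sigma(i)j}$, $b_{ij} \mapsto b_{\sigma(i)j}$, $a_i^{\ell} \mapsto a_{\sigma(i)}^{\ell}$;
\item for $\sigma' \in S_r$, the \emph{column permutation} $a_{ij} \mapsto a_{i\sigma'(j)}$, $b_{ij} \mapsto b_{i\sigma'(j)}$, $b_j^{\ell} \mapsto b_{\sigma'(j)}^{\ell}$.
\end{itemize}
Then $\hG \cong (\Z/2)^{r^2} \rtimes (S_r \times S_r)$. An element $\gamma$ is uniquely a product of some number $h$ of distinct flips, a row permutation $\sigma$, and a column permutation $\sigma'$. The formula
$$
\chi(\gamma) = (-1)^h \operatorname{sgn}(\sigma)\operatorname{sgn}(\sigma')
$$
defines a homomorphism. We let $\Gamma$ be its kernel, and we put $\tau = \tau_{11}$.

Given a graph $A$ with $L \subseteq V(A)$ and an element $\gamma \in \hG$, let $A[\gamma]$ be obtained from the disjoint union of $A$ and $F$ by joining each $v \in V(F)$ to every vertex of $\gamma L(v)$. Thus $A[\tau]$ arises from $A[1]$ by replacing the edges $y_1a_{11}$ and $u_1b_{11}$ with $y_1b_{11}$ and $u_1a_{11}$.

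\begin{theorem}\label{thm:switch}
If every element of $\Gamma$ extends to an automorphism of $A$, then
$$
XB_{A[1]} = XB_{A[\tau]}.
$$
\end{theorem}

\begin{proof}
For a map $c: L \rightarrow \mathbb{N}$, define
$$
\Phi(c) = \sum_{\kappa: V(A) \rightarrow \mathbb{N}} x_{\kappa}(A) \prod_{z \in L} \big(1+t[\kappa(z) = c(z)]\big), \qquad D(c) = \Phi(c) - \Phi(c \circ \tau).
$$
By hypothesis $\Phi(c \circ \gamma) = \Phi(c)$ for all $c$ and all $\gamma \in \Gamma$. As $\Gamma$ has index two in $\hG$, it follows that
\begin{equation}\label{eq:anti}
D(c \circ \gamma) = \chi(\gamma)D(c) \quad \text{for all } \gamma \in \hG.
\end{equation}
For a coloring $\mu$ of $F$, let $c_{\mu}$ give each terminal the color of its owner. Sorting the colorings of $A[1]$ and $A[\tau]$ by their restrictions to $F$, we get
\begin{equation}\label{eq:diff}
XB_{A[1]} - XB_{A[\tau]} = \sum_{\mu} x_{\mu}(F)D(c_{\mu}).
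\end{equation}

If $\mu(y_i) = \mu(u_j)$ for some $i$ and $j$, then $c_{\mu} \circ \tau_{ij} = c_{\mu}$, and so $D(c_{\mu}) = 0$ by \eqref{eq:anti}. We may therefore restrict the sum to the set $\mathcal{C}$ of colorings with $\mu(y_i) \neq \mu(u_j)$ for all $i$ and $j$. Exchanging the colors of two of the vertices $y_i$, or of two of the vertices $u_j$, is an involution of $\mathcal{C}$ that preserves $x^{\mu}$. It composes $c_{\mu}$ with a row or column transposition, so it negates $D(c_{\mu})$.

If $r = 2$, then $x_{\mu}(F) = x^{\mu}$ for all $\mu \in \mathcal{C}$. Exchanging the colors of $y_1$ and $y_2$ shows that \eqref{eq:diff} equals its own negative, and so is zero.

If $r = 3$, then for $\mu \in \mathcal{C}$ the vertex $w_i$ shares its color with at most one of its two neighbors, so
$$
x_{\mu}(F) = x^{\mu} \prod_{i=1}^{3} \big(1+t[\mu(w_i) = \mu(y_i)]+t[\mu(w_i) = \mu(u_i)]\big).
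$$
Expand the product, and fix one of its $27$ terms. This term involves the colors of at most three of the six vertices $y_i,u_i$. Hence it either omits two of $y_1,y_2,y_3$, or omits two of $u_1,u_2,u_3$. Exchanging the colors of these two vertices leaves the term unchanged and negates $D(c_{\mu})$. So each term contributes zero to \eqref{eq:diff}.
\end{proof}

The next lemma will ensure that the switch can change the isomorphism type.

\begin{lemma}\label{lem:even}
Suppose that $\gamma \in \hG$ and an automorphism $\phi$ of $F$ satisfy $\gamma L(v) = L(\phi(v))$ for all $v \in V(F)$. Then $\gamma \in \Gamma$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the row and column parts of $\gamma$. The set $\gamma L(y_i)$ meets every pair in row $\sigma(i)$. Since $r \geq 2$, the only set $L(v)$ that does so is $L(y_{\sigma(i)})$. Thus $\gamma$ involves no flips, and we have $\phi(y_i) = y_{\sigma(i)}$ and $\phi(u_j) = u_{\sigma'(j)}$. The vertices $y_i$ and $u_j$ lie in the same component of $F$ exactly when $i = j$. So $\sigma = \sigma'$, and $\chi(\gamma) = 1$.
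\end{proof}

To realize $\Gamma$ in a graph of degree $d$, we will use subgroup chains with small indices.

\begin{lemma}\label{lem:chain}
For every $z \in L$ there is a chain of subgroups $1 = P_0 \leq P_1 \leq \dots \leq P_n = \Gamma$ that includes the stabilizer $\Gamma_z$, and in which every index $|P_{i+1}:P_i|$ is at most $r$.
\end{lemma}

\begin{proof}
Let $R_i$ and $C_j$ be the stabilizers in $\Gamma$ of row $i$ and column $j$. They have index at most $r$ in $\Gamma$, and $R_i \cap C_j$ has index at most $r$ in each of them. Moreover $R_i \cap C_j$ is a subgroup of $(\Z/2)^{r^2} \rtimes (S_{r-1} \times S_{r-1})$, which is a $2$-group because $r \leq 3$. The group $\Gamma_z$ is either $\Gamma$, some $R_i$, some $C_j$, or a subgroup of some $R_i \cap C_j$. The lemma follows, since every subgroup of a finite $2$-group lies on a chain from the trivial group to the whole group with all indices equal to $2$.
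\end{proof}

\section{Building Regular Graphs from Covers}

\subsection{Covers with High Cyclic Connectivity}

\begin{lemma}\label{lem:cover}
Let $d \geq 3$, $K \geq 1$, and $g \geq 4K$. Let $H$ be a connected $d$-regular graph of girth at least $g$ with at most $2d^g$ vertices. For every prime $p > \max\{K,(2d^3)^6\}$, some $p$-fold cover of $H$ is cyclically $(K+1)$-edge-connected.
\end{lemma}

\begin{proof}
Call a subgraph of $H$ \emph{heavy} if it contains a cycle and is a component of $H \bk S$ for some set $S$ of at most $K$ edges. A heavy subgraph with $j$ edges has $j \geq g \geq 4K$, and has at most $(2j+2K)/d$ vertices. Its number of independent cycles therefore exceeds $(j-2K)/3 \geq j/6$.

Choose the voltages of the edges independently and uniformly. The probability that every cycle of this subgraph has voltage zero is at most $p^{-j/6}$. A connected subgraph with $j$ edges is traced by a walk of length $2j$, so there are at most $2d^g \cdot d^{2j}$ such subgraphs. Since
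$$
2d^g \sum_{j \geq g} \big(d^2p^{-1/6}\big)^j \leq 2d^g \sum_{j \geq g} (2d)^{-j} \leq 2^{2-g} < 1,
$$
there is a cover $\widetilde{H}$ in which every heavy subgraph has a connected preimage.

Let $\widetilde{S}$ be a set of at most $K$ edges of $\widetilde{H}$, with image $S$ in $H$. The preimage of each heavy component of $H \bk S$ is a connected subgraph of $\widetilde{H} \bk \widetilde{S}$. Any two of these preimages are joined by $p > K$ disjoint lifts of a path of $H$, so they all lie in one component of $\widetilde{H} \bk \widetilde{S}$. The other components of $H \bk S$ are trees. By \eqref{eq:tree} they have at most $2K < g$ vertices in total, so these vertices induce a forest in $H$. No cycle of $\widetilde{H}$ projects into a forest. Hence every cycle of $\widetilde{H} \bk \widetilde{S}$ meets the preimage of a heavy component, which finishes the proof.
\end{proof}

Suppose now that $H$ is also bipartite. Call its two sides \emph{positive} and \emph{negative}, and give each vertex of a cover the sign of its image. Fix an edge $e$ of $H$. A \emph{host} is a graph obtained from a cover as in Lemma \ref{lem:cover} by deleting some number $q$ of the lifts of $e$. The ends of the deleted edges are its \emph{ports}. There are $q$ ports of each sign, and they have degree $d-1$. Clearly a host has girth at least $g$, has minimum degree at least $2$, and is cyclically $(K+1-q)$-edge-connected.

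\begin{lemma}\label{lem:ports}
Every path in a host between two distinct ports has at least $g$ vertices.
\end{lemma}

\begin{proof}
A shorter path would project to a non-backtracking walk of length at most $g-2$. By the girth of $H$, this walk is a path. It then joins the two ends of $e$, and by the girth again it is $e$ itself. But the lift of $e$ at a port has been deleted.
\end{proof}

\subsection{Blueprints}

Fix $d \geq 3$ and $k \geq 1$. A \emph{blueprint} is a loopless multigraph whose vertices are divided into \emph{large} and \emph{small} ones. Each large vertex has a \emph{type}, and each edge-end at a large vertex has a sign. We require the following.
\begin{itemize}
\item[(B1)] The small vertices have degree $d$ and induce a forest. Each component of this forest sends at most one edge to any given large vertex.
\item[(B2)] At each large vertex there are equally many positive and negative edge-ends.
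\item[(B3)] Call two large vertices \emph{linked} if they are joined by $3k$ edge-disjoint paths with no large interior vertices. Then any two large vertices are connected by a sequence of linked pairs.
\end{itemize}

Consider blueprints whose large vertices have degree at most $\Delta$ and types in $\{1,\dots,s\}$. Put $K = k+2\Delta$, and fix distinct primes $p_1,\dots,p_s > \max\{K,(2d^3)^6\}$. Let $g \geq 4K$, and fix a bipartite graph $H$ satisfying the hypotheses of Lemma \ref{lem:cover}.

To form a \emph{realization} of a blueprint, replace each large vertex of type $i$ and degree $2q$ by a host with $2q$ ports made from a $p_i$-fold cover of $H$. Then attach each edge-end at that vertex to its own port of the same sign, which is possible by (B2). The result is $d$-regular, and each port is incident with exactly one edge leaving its host. By the choice of $K$, deleting at most $k+\Delta$ edges from any host leaves at most one component containing a cycle.

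We will use the following consequence of Lemma \ref{lem:ports} several times.
\begin{itemize}
\item[($*$)] A path or cycle that enters a host and then leaves it contains at least $g$ vertices of that host.
\end{itemize}

\begin{lemma}\label{lem:real}
Every realization $G$ of a blueprint has girth at least $g$ and is cyclically $k$-edge-connected.
\end{lemma}

\begin{proof}
By (B1) every cycle meets a host. It either lies in that host or satisfies ($*$), so its length is at least $g$.

Let $S$ be a set of fewer than $k$ edges, and let $M$ be a host. By \eqref{eq:tree}, the components of $M \bk S$ that are trees have at most $2|S|+\Delta < g$ vertices in total. As $M$ has at least $g$ vertices, $M \bk S$ has a component containing a cycle. This component is unique, and we call it the \emph{main part} of $M$. Each of the tree components contains at most one port by Lemma \ref{lem:ports}, and so by \eqref{eq:tree} it is incident with an edge of $S$. Hence, over all hosts, fewer than $2k$ ports lie outside the main parts.

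Consider the $3k$ paths joining two linked hosts. Fewer than $k$ of them meet $S$, and fewer than $2k$ have an end outside the main parts. So one of them joins the two main parts in $G \bk S$. By (B3), all main parts lie in one component of $G \bk S$.

Finally, at most one edge of $G \bk S$ leaves any tree component of a graph $M \bk S$, so no cycle of $G \bk S$ meets such a component. By (B1), every cycle of $G \bk S$ meets a main part.
\end{proof}

\begin{lemma}\label{lem:recover}
If two blueprints have isomorphic realizations, then there is an isomorphism between the underlying multigraphs that preserves small vertices, large vertices, and types.
\end{lemma}

\begin{proof}
Let $\phi: G \rightarrow G'$ be an isomorphism of realizations, let $M$ be a host of $G$, and put $Y = \phi(V(M))$. Then $G'|_Y \cong M$ and $|\partial Y| \leq \Delta$. We claim that $Y$ lies within one host of $G'$.

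Let $W$ be the vertex set of any host of $G'$. Deleting the at most $\Delta$ edges of $\partial W$ separates $Y \cap W$ from $Y \bk W$ in $G'|_Y$. So one of these two sets induces a forest, and by \eqref{eq:tree} that set has at most $|\partial Y|+|\partial W| \leq 2\Delta < g$ vertices.

Suppose that $Y \bk W$ induces a nonempty forest, and let $T$ be one of its components. If $T$ sent two edges to $W$, there would be a path between two ports in $W$ whose interior lies in $T$. By ($*$) its interior would consist of small vertices, contrary to (B1). So $T$ sends at most one edge to $W$. But then some vertex of $T$ has degree at most $1$ in $G'|_Y$, whereas $M$ has minimum degree at least $2$.

Thus for every host, either $Y \subseteq W$, or $Y \cap W$ induces a forest on fewer than $g$ vertices. If the second alternative held for every host, then (B1) and ($*$) would show that $G'|_Y$ has no cycle. This is false, so the claim holds.

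Applying the claim to both $\phi$ and $\phi^{-1}$, we see that $\phi$ maps hosts onto hosts, and hence small vertices onto small vertices. A host of type $i$ has $p_i|V(H)|$ vertices, so types are preserved. Contracting the hosts gives the required isomorphism.
\end{proof}

\section{Constructing Regular Graphs with Equal $XB$}

\subsection{A Family of Blueprints}

Fix $r$ and $d$ as in Section 3, and fix $k \geq 1$. We first form a directed graph whose nodes, called \emph{levels}, are transitive $\Gamma$-sets, and whose \emph{arrows} are $\Gamma$-equivariant maps. Begin with the following levels, regarded as distinct and disjoint: $\Gamma$ itself under left multiplication, the orbits of $\Gamma$ on $L$, and a one-point set $\{o\}$. For each $z \in L$, take a chain from Lemma \ref{lem:chain}, say with $P_h = \Gamma_z$, and add a directed path
\begin{equation}\label{eq:path}
\Gamma \rightarrow \Gamma/P_0 \rightarrow \dots \rightarrow \Gamma/P_h \rightarrow \Gamma z \rightarrow \Gamma/P_h \rightarrow \dots \rightarrow \Gamma/P_n \rightarrow \{o\}.
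\end{equation}
Every coset space written here is a new level, including each of the two copies of $\Gamma/P_h$. The maps are the natural ones, so the composite from $\Gamma$ to $\Gamma z$ is $\gamma \mapsto \gamma z$.

This directed graph is acyclic, it has at most one arrow between any two levels, and $\{o\}$ is its only sink. The fibers of an arrow $f$ all have the same size $n_f$, and $n_f \leq r \leq d-1$.

Next we define a \emph{unit}, which depends on a choice of $\ep \in \{0,1\}$. Its large vertices are the pairs $(\omega,\ell)$, where $\omega$ belongs to a level and $1 \leq \ell \leq d$. Two of them have the same type exactly when they have the same level and the same $\ell$. We add small vertices and edges in three ways, using integers $\alpha_f^{\pm}, \beta_{\Omega,\ell}^{\pm} \geq 3k$ to be chosen below.
\begin{itemize}
\item \emph{The core.} Add a copy of $F$ on small vertices, and join each $v \in V(F)$ to $(z,1)$ for all $z \in \tau^{\ep}L(v)$. The end at $(z,1)$ is negative if $z$ is owned by some $w_i$, and positive otherwise. These signs do not depend on $\ep$.
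\item \emph{Forks.} For each arrow $f: \Omega \rightarrow \Omega'$ and each $\omega' \in \Omega'$, add $\alpha_f^+ + \alpha_f^-$ small vertices, called forks. Join each of them to $(\omega,1)$ for all $\omega \in f^{-1}(\omega')$, and to $(\omega',\ell)$ for $1 \leq \ell \leq d-n_f$. For $\alpha_f^+$ of these forks all $d$ ends at large vertices are positive, and for the others all are negative.
\item \emph{Direct edges.} For each level $\Omega$, each $\omega \in \Omega$, and each $\ell \geq 2$, join $(\omega,\ell)$ to $(\omega,1)$ by $\beta_{\Omega,\ell}^+ + \beta_{\Omega,\ell}^-$ edges. Each has opposite signs at its two ends, and $\beta_{\Omega,\ell}^+$ of them are positive at $(\omega,\ell)$.
\end{itemize}

The \emph{charge} of a large vertex is its number of positive ends minus its number of negative ends. For $\omega \in \Omega$, the total charge of $(\omega,1),\dots,(\omega,d)$ does not depend on $\omega$ or on the direct edges. Each arrow $f$ leaving $\Omega$ contributes $\alpha_f^+ - \alpha_f^-$ to this total, and the other contributions come from the core and from arrows entering $\Omega$. We go through the levels other than $\{o\}$ in an order compatible with the arrows, and at each one we choose the numbers $\alpha_f^{\pm}$ on its outgoing arrows to make this total zero. We then choose the numbers $\beta_{\Omega,\ell}^{\pm}$ so that every $(\omega,\ell)$ with $\ell \geq 2$ has charge zero. Now every large vertex has charge zero, except possibly $(o,1)$, whose charge we call $q_0$.

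Finally, let $m \geq 1$ and $\ep = (\ep_1,\dots,\ep_{2m}) \in \{0,1\}^{2m}$. Take $2m$ disjoint units, using $\ep_i$ in the $i$th one and the same types in all of them. Reverse all signs in the even-numbered units. Let $o_i$ be the vertex $(o,1)$ of the $i$th unit, and give $o_1$ a new type of its own. For each $i < 2m$, join $o_i$ to $o_{i+1}$ by $6k$ edges, each with opposite signs at its ends, half of them positive at $o_i$. For odd $i$, add $|q_0|$ further edges of this kind, signed so as to cancel the charges $q_0$ at $o_i$ and $-q_0$ at $o_{i+1}$. Call the result $B_{\ep}$.

Conditions (B1) and (B2) hold by construction. For (B3), note that $(\omega,\ell)$ is linked to $(\omega,1)$, that $(\omega,1)$ is linked to $(f(\omega),1)$ for each arrow $f$ leaving its level, and that $o_i$ is linked to $o_{i+1}$. So $B_{\ep}$ is a blueprint. The size of a unit, the number $s$ of types, and a bound $\Delta$ on the degrees of large vertices depend only on $r$, $d$, and $k$.

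\begin{lemma}\label{lem:rigid}
If there is an isomorphism $\phi: B_{\ep} \rightarrow B_{\ep'}$ that preserves small vertices, large vertices, and types, then $\ep = \ep'$.
\end{lemma}

\begin{proof}
The set $\{o_1,\dots,o_{2m}\}$ is recognized by its types. It induces a path with multiple edges in which $o_1$ is distinguished, so $\phi$ fixes every $o_i$. Each unit is connected, and is attached to the others only at its vertex $o_i$. So $\phi$ preserves each unit.

Work in the $i$th unit. For each level $\Omega$ there is a permutation $\pi_{\Omega}$ of $\Omega$ with $\phi(\omega,1) = (\pi_{\Omega}(\omega),1)$. The core consists of the small vertices that have a small neighbor, so $\phi$ preserves the core and the set of forks. For an arrow $f: \Omega \rightarrow \Omega'$, we have $\omega' = f(\omega)$ exactly when some fork is adjacent to both $(\omega,1)$ and $(\omega',1)$. Therefore $\pi_{\Omega'} \circ f = f \circ \pi_{\Omega}$.

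Put $\gamma = \pi_{\Gamma}(1) \in \Gamma$. Following the path \eqref{eq:path} from $\Gamma$ to $\Gamma z$ gives $\phi(z,1) = (\gamma z,1)$ for every $z \in L$. Suppose that $\ep_i \neq \ep_i'$; by symmetry we may take $\ep_i = 0$ and $\ep_i' = 1$. Comparing the large neighbors of $v$ and $\phi(v)$ gives $\gamma L(v) = \tau L(\phi(v))$ for all $v \in V(F)$. Lemma \ref{lem:even} then gives $\tau\gamma \in \Gamma$, which is false.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
For all integers $d \geq 3$ and $k \geq 1$ there is a constant $C = C(d,k)$ such that the following holds. For all $g \geq 3$ and $m \geq 1$, there are $2^m$ pairwise nonisomorphic graphs with equal Tutte symmetric function, each of which
\begin{itemize}
\item is $d$-regular, $d$-connected, and cyclically $k$-edge-connected;
\item has girth at least $g$ and at most $Cm \cdot n(d,g)$ vertices;
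\item is bipartite if $d \geq 4$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $k > d(d-1)$. Take $r = 2$ if $d = 3$, and $r = 3$ if $d \geq 4$. Form the blueprints $B_{\ep}$ for $\ep \in \{0,1\}^{2m}$, and choose $K$ and $p_1,\dots,p_s$ as in Section 4.2. These numbers depend only on $d$ and $k$. We may assume that $g \geq 4K$, since smaller values of $g$ are handled by the case $g = 4K$ after enlarging $C$.

Let $H$ be a component of the bipartite double cover of a $d$-regular graph with girth at least $g$ and order $n(d,g)$. Then $H$ is connected, bipartite, and $d$-regular. It has girth at least $g$, and by \eqref{eq:es} it has at most $2n(d,g) \leq 2d^g$ vertices. So it may be used to realize the blueprints.

We choose the realizations symmetrically. Within a unit, number the forks belonging to each pair $(f,\omega')$, and number the direct edges belonging to each pair $(\omega,\ell)$, in both cases listing the positive ones first. Label each edge-end at a large vertex as follows: by the arrow and number of its fork, or by the index $\ell$ and number of its direct edge, or simply as the core edge. For a fixed level $\Omega \neq \{o\}$ and a fixed $\ell$, the same labels with the same signs occur, once each, at all the vertices $(\omega,\ell)$ with $\omega \in \Omega$. For all these vertices we use copies of one host, with one assignment of labels to ports. The hosts and ports for the level $\{o\}$ may be chosen freely. We make all of these choices independently of $\ep$, and call the resulting realization $G_{\ep}$.

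By Lemmas \ref{lem:real} and \ref{lem:vertex}, $G_{\ep}$ has the required degree, girth, and connectivity. Each host has at most $2n(d,g)\max_i p_i$ vertices, and there are $2m$ units of bounded size, which gives the bound on the order. By Lemmas \ref{lem:recover} and \ref{lem:rigid}, the graphs $G_{\ep}$ are pairwise nonisomorphic, and there are $2^{2m} \geq 2^m$ of them.

To see that they have equal $XB$, let $\ep$ and $\ep'$ differ only in the $i$th coordinate. Deleting the $i$th core from $G_{\ep}$ or from $G_{\ep'}$ leaves the same graph $A$. Identify $z \in L$ with the port that receives the core edge in the host of $(z,1)$ in unit $i$. Then $G_{\ep}$ and $G_{\ep'}$ are $A[1]$ and $A[\tau]$ in some order.

Let $\gamma \in \Gamma$. In unit $i$, map the host of $(\omega,\ell)$ identically onto the host of $(\gamma\omega,\ell)$, and map each fork belonging to $(f,\omega')$ to the fork with the same number belonging to $(f,\gamma\omega')$. Fix all vertices of the other units. The arrows are equivariant, the ports were assigned by label, and the host of $o_i$ is fixed pointwise. So this map is an automorphism of $A$, and it extends $\gamma$. Theorem \ref{thm:switch} now gives $XB_{G_{\ep}} = XB_{G_{\ep'}}$. Changing one coordinate at a time, we conclude that all the $G_{\ep}$ have equal $XB$.

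Finally, let $r = 3$. The host vertices already have signs. Give each small vertex the sign opposite to that of the ports adjacent to it, which is well defined by construction. In each core the $y_i$ and $u_i$ then receive one sign and the $w_i$ receive the other, and every edge between two hosts has ends of opposite signs. So $G_{\ep}$ is bipartite.
\end{proof}

The range of degrees is best possible, since a connected regular graph of degree at most $2$ is determined by its order. No $d$-regular graph is $(d+1)$-connected, and no $d$-regular graph of girth at least $g$ has fewer than $n(d,g)$ vertices. Taking $m = 1$ and using \eqref{eq:es} gives a bound that does not mention $n(d,g)$.

\begin{cor}
For each $d \geq 3$ there is a constant $c$ such that, for infinitely many $n$, there are two nonisomorphic $d$-regular $d$-connected graphs on $n$ vertices with equal Tutte symmetric function and girth at least $\log_{d-1} n - c$.
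\end{cor}

\begin{remark}
The proof of Theorem \ref{thm:switch} is unchanged if a monochromatic edge of color $j$ is given weight $1+t_j$, with a separate variable $t_j$ for each color. So the graphs of Theorem \ref{thm:main} also agree on the extended Tutte symmetric function of Merino and Noble \cite{merino}.
\end{remark}

\section{Further Research}

We have not been able to make the cubic examples bipartite. The bipartite core needs three terminals at each $y_i$ to rule out the colorings with $\mu(y_i) = \mu(u_j)$, and together with the edge $y_iw_i$ this forces $d \geq 4$. It would be interesting to know whether $XB$ distinguishes cubic bipartite graphs of high girth.

Although our graphs have arbitrarily high cyclic edge-connectivity, each host is attached to the rest of the graph by a bounded number of edges. One could ask for examples of growing girth that form a family of expanders, or that are Ramanujan graphs.

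Finally, our results do not decide Stanley's question about trees. Every copy of the symmetry group $\Gamma$ is realized using many cycles, and we know no substitute for it in a forest. Theorem \ref{thm:main} does show that a positive answer could not extend to the regular graphs that look like trees to any prescribed depth.

\end{document}
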